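# A SHORT PROOF OF THE MINIMAX RATE FOR SPLINES AND BAYES ESTIMATORS ON COMPACT MANIFOLDS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Angers and Kim that the smoothing spline on a compact Riemannian manifold attains the minimax rate of convergence. Bias and variance are both read off from one sampling inequality, which is proved directly from Plancherel's theorem. The argument covers every real order of smoothness above half the dimension, and it asks of the design only that small balls receive enough points. The same bound applies to the associated Bayes estimator, with no passage to a diffuse limit.

**1. Introduction.** This paper concerns nonparametric regression on a compact Riemannian manifold of dimension $d$. Angers and Kim ([1], Theorem 3.6) state that the smoothing spline of order $s>d(5d-2)/4$ has integrated mean squared error of order $n^{-2s/(2s+d)}$, provided the design satisfies the assumptions of Cox [3] on each chart. They deduce the same rate for a hierarchical Bayes estimator ([1], Theorem 5.2). Our purpose is to prove both statements by elementary means, and to do so for all $s>d/2$.

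Splines on the sphere go back to Wahba [17]; see [18] for the general theory and [13] for recent work on manifolds. Rates of convergence were obtained on an interval by Speckman [14], and on Euclidean domains by Cox [3] and Utreras [16]. The argument in [1] applies Theorem 6.2 of [3] chart by chart. It therefore rests on the whole of Cox's analysis. It also calls for a comparison of the global spline, which depends on all the data, with the Euclidean splines of the separate charts.

The shortest route we know of in the literature goes through sampling inequalities, which bound the $L^2$ norm of a function by its values at the design points and a small multiple of its Sobolev norm. Utreras [16] used such a comparison for quasi-uniform designs. Tuo and Zou [15] show, on convex Euclidean domains, that it suffices for bounds on both bias and variance. The difficulty then lies in the inequality itself. The usual proofs combine local polynomial approximation, stable reproduction of polynomials from scattered points and a covering argument, with further work for fractional $s$; see [2, 10, 11]. The manifold versions in [6, 8] transfer these Euclidean results through charts.

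We follow this route but dispense with the polynomial theory. A function is compared only with its own values at nearby points. The resulting error is its local oscillation, whose $L^2$ norm is bounded by a Fourier multiplier that vanishes at the origin. That is enough to absorb the error. The use of oscillations in sampling is due to Feichtinger and Gröchenig [5], and Führ and Gröchenig [7] estimate them for band-limited functions by a local Sobolev embedding. What we add is to compute the integrated local Sobolev norm exactly, by Plancherel's theorem, so that no band limit is needed and fractional orders cost nothing. We claim no novelty for the passage from a sampling inequality to a risk bound. The only substantial outside fact we use is the textbook description of Sobolev spaces in charts. No eigenvalue asymptotics, kernel estimates or entropy bounds appear.

The paper is arranged as follows. Section 2 fixes notation. Section 3 defines the spline and states the risk bounds, and Section 4 treats the Bayes estimator. All proofs are in Section 5, where Lemma 5.1 is the main step. The Appendix records the two facts about charts that we need.

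**2. Notation.** Let $\mathbb M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d$. Write $dx$ for its normalized volume, $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and supremum norms, and $B(x,h)$ for a closed geodesic ball. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of the Laplace–Beltrami operator $\Delta$. Let $\phi_k$ be a vector listing an orthonormal basis of the $k$th eigenspace, and put $\hat u_k=\int u\phi_k\,dx$. A prime denotes transpose.

Throughout, $s>d/2$ is real. The Sobolev space $H_s(\mathbb M)$ and its ellipsoids are defined by

$$\|u\|_{H_s}^2=\|u\|^2+\sum_k\lambda_k^s|\hat u_k|^2<\infty,\qquad H_s(\mathbb M,R)=\Big\{u\in H_s(\mathbb M):\sum_k\lambda_k^s|\hat u_k|^2\le R\Big\}.$$

Smooth functions are dense in $H_s(\mathbb M)$, and $\|u\|_\infty\le C\|u\|_{H_s}$; see the Appendix.

On $\mathbb R^d$ we use the unitary Fourier transform and write

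$$\|v\|_{H^s}^2=\int(1+|\omega|^2)^s|\hat v(\omega)|^2\,d\omega,\qquad |v|_s^2=\int|\omega|^{2s}|\hat v(\omega)|^2\,d\omega .$$

Since $(1+|\omega|^2)^{-s}$ is integrable, Fourier inversion and the Cauchy–Schwarz inequality give

$$\sup|v|^2\le C_0\|v\|_{H^s}^2\le 2^sC_0\big(\|v\|^2+|v|_s^2\big).\tag{2.1}$$

Given design points $x_1,\dots,x_n\in\mathbb M$, put $\langle e,e^*\rangle_n=n^{-1}\sum_ie_ie_i^*$ and $\|e\|_n^2=\langle e,e\rangle_n$. In these expressions a function stands for its vector of values at the design points. The letter $C$ denotes a constant that may change from line to line. We write $a_n\ll b_n$ if $a_n\le Cb_n$ for large $n$, and $a_n\asymp b_n$ if also $b_n\ll a_n$.

**3. Splines on manifolds and their risk.** We observe

$$y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$

where $f\in H_s(\mathbb M)$ and the design is fixed. The errors are uncorrelated, with mean zero and variance at most $\sigma^2$. This includes the Gaussian model of [1].

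3.1. *The estimator.* Fix a truncation level $K\ge0$. Stack $\phi_0,\dots,\phi_K$ into one vector $\phi$, and let $\gamma(u)=\int u\phi\,dx$. Define

$$J(u,w)=\sum_{k>K}\lambda_k^s\,\hat u_k'\hat w_k,\qquad Q(x,z)=\sum_{k>K}\lambda_k^{-s}\phi_k(x)'\phi_k(z).$$

On the subspace $\{\gamma=0\}$ of $H_s(\mathbb M)$, with inner product $J$, evaluation at $x$ is bounded and is represented by $Q(x,\cdot)$. Thus $Q(x,\cdot)\in H_s(\mathbb M)$, and

$$\gamma(Q(x,\cdot))=0,\qquad J(Q(x,\cdot),u)=u(x)-\phi(x)'\gamma(u),\qquad u\in H_s(\mathbb M).\tag{3.1}$$

Let $\Phi$ be the matrix with rows $\phi(x_i)'$, and let $q(x)=(Q(x_1,x),\dots,Q(x_n,x))'$. For $\xi>0$ the matrix $S=[Q(x_i,x_j)]+n\xi I_n$ is positive definite. Given a symmetric nonnegative definite matrix $W$, set

$$f_W=\phi'\beta+q'c,\qquad\text{where}\qquad Sc+\Phi\beta=y,\quad \Phi'c=W\beta.\tag{3.2}$$

If $W+\Phi'S^{-1}\Phi$ is invertible, this system has the unique solution

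$$\beta=(W+\Phi'S^{-1}\Phi)^{-1}\Phi'S^{-1}y,\qquad c=S^{-1}(y-\Phi\beta).$$

For $W=0$ these are the formulas defining the spline $f_\xi^n$ in Theorem 3.1 of [1]. Other choices of $W$ give the Bayes estimators of Section 4. The corresponding penalty is

$$P(u,w)=J(u,w)+\gamma(u)'W\gamma(w).$$

We abbreviate $J(u,u)$ and $P(u,u)$ to $J(u)$ and $P(u)$. The following calculation is standard; compare [18], Chapter 1.

LEMMA 3.1. *If $W+\Phi'S^{-1}\Phi$ is invertible, then*

$$\langle y-f_W,u\rangle_n=\xi P(f_W,u)\qquad\text{for all }u\in H_s(\mathbb M).\tag{3.3}$$

*Consequently $f_W$ minimizes $\|y-u\|_n^2+\xi P(u)$ over $H_s(\mathbb M)$.*

When $K=0$ and $W=0$, the penalty is $\int|\Delta^{s/2}u|^2dx$. When $K>0$ and $W=0$, the eigenspaces up to level $K$ go unpenalized. The results below cover both cases.

3.2. *Minimaxity.* We begin with a bound for finite samples.

THEOREM 3.2. *Let $s>d/2$ and $a>0$. There are constants $h_0>0$ and $C$, depending only on $\mathbb M$, $s$, $K$ and $a$, with the following property. Let $\xi=h^{2s}$ with $0<h\le h_0$, and suppose that*

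$$\#\{i:x_i\in B(x,h)\}\ge a\,nh^d\qquad\text{for every }x\in\mathbb M.\tag{3.4}$$

*Then $W+\Phi'S^{-1}\Phi$ is invertible for every nonnegative definite $W$, and for every $f\in H_s(\mathbb M)$,*

$$\mathbb E\|f_W-f\|^2\le C\Big(\xi P(f)+\frac{\sigma^2}{nh^d}\Big).$$

We next recall the design assumptions of [1], Section 3.2. Take finitely many coordinate patches whose interiors $\mathcal O_\alpha$ cover $\mathbb M$, with coordinate maps $\psi_\alpha$. Let $n_\alpha$ be the number of design points in patch $\alpha$, and let $F_{n,\alpha}$ be the empirical distribution function of their images. Suppose there are fixed distribution functions $F_\alpha$ with densities at least $p>0$ on $\psi_\alpha(\mathcal O_\alpha)$, and put

$$b_n=\max_\alpha\ \sup_{t\in\psi_\alpha(\mathcal O_\alpha)}|F_{n,\alpha}(t)-F_\alpha(t)|.$$

The local Cox assumptions require that $\xi\to0$ and $b_n\xi^{-5d/(4s)}\to0$. They also require bounded densities and regular patch boundaries, which we do not use. In particular they imply

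$$b_n\,\xi^{-d/(2s)}\to0.\tag{3.5}$$

THEOREM 3.3. *Let $s>d/2$ and $\xi\asymp n^{-2s/(2s+d)}$. Suppose the design locally satisfies the Cox assumptions, or merely (3.5). Then, for every $R>0$,*

$$\sup_{f\in H_s(\mathbb M,R)}\mathbb E\|f_\xi^n-f\|^2\ll n^{-2s/(2s+d)}.$$

Since $d(5d-2)/4>d/2$, this contains Theorem 3.6 of [1]. It also gives the reduction in smoothness that was anticipated there. The rate matches the lower bound of Pinsker [12] and Efromovich [4], as quoted in Theorem 3.4 of [1].

REMARK 3.4. Condition (3.4) can be met for every $s>d/2$. Let the design be an independent sample from a density bounded away from zero, and let $h\asymp n^{-1/(2s+d)}$. A maximal $h/2$-separated set has at most $Ch^{-d}$ points. Every ball of radius $h$ contains a ball of radius $h/2$ centered at one of them, and for small fixed $a$ each of these smaller balls has probability at least $2ah^d$. By Chernoff's bound, (3.4) fails with probability at most $Ch^{-d}\exp(-anh^d/4)$, which is summable in $n$. The conclusion of Theorem 3.3 therefore holds, conditionally on the design, for almost every design sequence.

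**4. Frequentist properties of the Bayes estimator.** Give $f$ the prior $\phi'\gamma+\tau X$. Here $\gamma\sim N(0,\tau^2\Gamma)$ with $\Gamma$ positive definite, and $X$ is an independent centered Gaussian field with covariance $Q$. With Gaussian errors and $\sigma^2/\tau^2=n\xi$, the posterior mean is

$$f_{\rm hb}=\phi'\beta+q'c,\qquad c=(S+\Phi\Gamma\Phi')^{-1}y,\qquad\beta=\Gamma\Phi'c.\tag{4.1}$$

This is the estimator of [1], Section 5.3, with $v=n\xi$. As in the proof of Theorem 5.2 there, the prior kernel is the spline kernel $Q$.

THEOREM 4.1. *Assume the hypotheses of Theorem 3.3, and let $\Gamma$ depend on $n$ in such a way that $\|\Gamma^{-1}\|_{\rm op}$ stays bounded. Then, for every $f\in H_s(\mathbb M,R)$,*

$$\mathbb E\|f_{\rm hb}-f\|^2\ll n^{-2s/(2s+d)}.$$

REMARK 4.2. In [1] the hypothesis on $\Gamma$ is printed as $\|\Gamma\|_{\rm op}^{-1}\to0$ and is used in the form $\Gamma^{-1}\to0$, which Theorem 4.1 covers. Some control of the smallest eigenvalue is necessary. Indeed, for diagonal $\Gamma$, (4.1) gives $|\beta_j|\le C\Gamma_{jj}\|y\|_n/\xi$. If $\Gamma_{jj}=o(\xi)$, the $j$th coefficient of $f_{\rm hb}$ then tends to zero in mean square, whatever $f$ may be.

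EXAMPLE 4.3. The proofs are unchanged if the weights $\lambda_k^s$ in $J$ and $Q$ are replaced by weights within constant factors of them. On the sphere $S^2$, where $\lambda_k=k(k+1)$, the weights $(k+1/2)(k+1)(k+2)(k+3)$ of [1], Example 4.4, thus correspond to $s=2$. This order lies outside the range $s>4$ of [1], but within the present range $s>1$.

**5. Proofs.**

5.1. *Proof of Lemma* 3.1. The first equation in (3.2) says that $y_i-f_W(x_i)=n\xi c_i$. By (3.1) we have $\gamma(f_W)=\beta$, and the second equation in (3.2) gives

$$P(f_W,u)=\sum_ic_iu(x_i)-c'\Phi\gamma(u)+\beta'W\gamma(u)=\sum_ic_iu(x_i).$$

This proves (3.3). Hence the criterion at $f_W+u$ exceeds its value at $f_W$ by $\|u\|_n^2+\xi P(u)\ge0$. $\square$

5.2. *Proof of Theorem* 3.2. We prove a sampling inequality on $\mathbb R^d$, carry it to $\mathbb M$, and apply it to the estimation error.

LEMMA 5.1. *Let $v\in C_c^\infty(\mathbb R^d)$ be real-valued, and let $z_1,z_2,\dots$ be a finite list of points. Suppose that every closed ball of radius $r$ centered in $\operatorname{supp}v$ contains at least $N>0$ of the listed points. Then*

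$$\|v\|^2+r^d\sup|v|^2\le C\Big(\frac{r^d}{N}\sum_iv(z_i)^2+r^{2s}|v|_s^2\Big),$$

*where $C$ depends only on $d$ and $s$.*

PROOF. By dilation we may take $r=1$. In view of (2.1), it is enough to bound $\|v\|^2$. Let

$$o(z)=\sup_{|t|\le1}|v(z+t)-v(z)|.$$

Whenever $|z_i-z|\le1$, we have $v(z)^2\le2v(z_i)^2+2o(z)^2$. Average over these $i$ and integrate over $z\in\operatorname{supp}v$. With $V_d$ the volume of the unit ball, this gives

$$\|v\|^2\le\frac{2V_d}{N}\sum_iv(z_i)^2+2\|o\|^2.$$

The lemma will therefore follow from

$$\|o\|^2\le\tfrac14\|v\|^2+C|v|_s^2.\tag{5.1}$$

Fix $\theta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball, and put

$$G_z(t)=\theta(t)\{v(z+t)-v(z)\}.$$

By (2.1), applied in the variable $t$, we have $o(z)^2\le C_0\|G_z\|_{H^s}^2$. The Fourier transform of $G_z(t)$ in $z$ is $\hat v(\omega)\theta(t)(e^{i\omega\cdot t}-1)$. Transforming in $t$ as well gives $\hat v(\omega)\{\hat\theta(\eta-\omega)-\hat\theta(\eta)\}$. So, by Plancherel's theorem in $z$,

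$$\|o\|^2\le C_0\int\|G_z\|_{H^s}^2\,dz=\int m(\omega)|\hat v(\omega)|^2\,d\omega,$$

where

$$m(\omega)=C_0\int(1+|\eta|^2)^s\,|\hat\theta(\eta-\omega)-\hat\theta(\eta)|^2\,d\eta.$$

Since $\hat\theta$ is a Schwartz function, $m(\omega)\to0$ as $\omega\to0$ by dominated convergence. Since $1+|\eta|^2\le2(1+|\eta-\omega|^2)(1+|\omega|^2)$, we also have $m(\omega)\le C(1+|\omega|^2)^s$. Hence $m(\omega)\le\frac14+C|\omega|^{2s}$ for all $\omega$, which proves (5.1). $\square$

LEMMA 5.2. *There are $h_0>0$ and $C$, depending only on $\mathbb M$, $s$, $K$ and $a$, such that (3.4) with $h\le h_0$ implies*

$$\|u\|^2+h^d\|u\|_\infty^2\le C\big(\|u\|_n^2+h^{2s}J(u)\big),\qquad u\in H_s(\mathbb M).\tag{5.2}$$

PROOF. By density we may take $u$ smooth. Fix a finite atlas and a partition of unity $\{\chi_\alpha\}$ as in the Appendix, and let $v_\alpha=(\chi_\alpha u)\circ\psi_\alpha^{-1}$. By (3.4) and (A1), for small $h$, Lemma 5.1 applies to $v_\alpha$ and the points $\psi_\alpha(x_i)$, $x_i\in\mathcal O_\alpha$, with $r=Lh$ and $N=anh^d$. Using $|v_\alpha(\psi_\alpha(x_i))|\le|u(x_i)|$ and (A2), we obtain

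$$\|v_\alpha\|^2+h^d\sup|v_\alpha|^2\le C\big(\|u\|_n^2+h^{2s}\|u\|_{H_s}^2\big).$$

As $u$ is the finite sum of the $\chi_\alpha u$, the same bound holds for $\|u\|^2+h^d\|u\|_\infty^2$. Finally,

$$\|u\|_{H_s}^2\le(1+\lambda_K^s)\|u\|^2+J(u),$$

and for small $h$ the term $Ch^{2s}(1+\lambda_K^s)\|u\|^2$ is absorbed by the left side. $\square$

PROOF OF THEOREM 3.2. If $\Phi\beta=0$, then $u=\phi'\beta$ has $\|u\|_n=J(u)=0$, so $\beta=0$ by (5.2). Hence $W+\Phi'S^{-1}\Phi$ is positive definite, and $T:y\mapsto f_W$ is a well-defined linear map.

Let $f\in H_s(\mathbb M)$ and $e\in\mathbb R^n$ be arbitrary, and put $g=T(f+e)-f$. Taking $u=g$ in (3.3) gives

$$\|g\|_n^2+\xi P(g)=\langle e,g\rangle_n-\xi P(f,g).$$

By the Cauchy–Schwarz inequality, $\|g\|_n^2+\xi P(g)\le\|e\|_n^2+\xi P(f)$. Since $J\le P$ and $\xi=h^{2s}$, (5.2) yields

$$\|g\|^2+h^d\|g\|_\infty^2\le C\big(\|e\|_n^2+\xi P(f)\big).\tag{5.3}$$

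Taking $e=0$ in (5.3) bounds the bias:

$$\|Tf-f\|^2\le C\xi P(f).$$

Taking $f=0$ bounds the variance. Indeed, write $(Te)(x)=\sum_iw_i(x)e_i$. Then (5.3) gives

$$\Big(\sum_iw_i(x)e_i\Big)^2\le\frac{C}{nh^d}\sum_ie_i^2\qquad\text{for all }e\in\mathbb R^n,$$

and the choice $e_i=w_i(x)$ shows that $\sum_iw_i(x)^2\le C/(nh^d)$. Therefore

$$\mathbb E\|f_W-f\|^2\le\|Tf-f\|^2+\sigma^2\int_{\mathbb M}\sum_iw_i(x)^2\,dx\le C\Big(\xi P(f)+\frac{\sigma^2}{nh^d}\Big).\qquad\square$$

5.3. *Proof of Theorem* 3.3. Put $h=\xi^{1/(2s)}$, so that (3.5) reads $b_n=o(h^d)$. We verify (3.4). Consider a closed cube of side $\ell$ in $\psi_\alpha(\mathcal O_\alpha)$, with sides parallel to the axes. By inclusion–exclusion over its $2^d$ vertices, it contains the images of at least

$$n_\alpha(p\ell^d-2^db_n)\tag{5.4}$$

design points.

If $\mathcal O_\alpha$ meets $\mathcal O_{\alpha^*}$, then (5.4), applied to a fixed cube in $\psi_\alpha(\mathcal O_\alpha\cap\mathcal O_{\alpha^*})$, shows that $n_\alpha\ll n_{\alpha^*}$. Since $\mathbb M$ is connected and $\sum_\alpha n_\alpha\ge n$, it follows that $n_\alpha\asymp n$ for every $\alpha$.

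Now let $x\in\mathbb M$. By (A1), for some $\alpha$ the set $\psi_\alpha(B(x,h))$ contains a cube of side $h/L$. Thus (5.4) gives (3.4) for all large $n$, with $a>0$ independent of $x$ and $n$.

Apply Theorem 3.2 with $W=0$. We have $P(f)\le R$ on the ellipsoid, and both $\xi$ and $1/(nh^d)$ are of order $n^{-2s/(2s+d)}$. $\square$

5.4. *Proof of Theorem* 4.1. The coefficients in (4.1) solve (3.2) with $W=\Gamma^{-1}$, so $f_{\rm hb}=f_W$. Condition (3.4) was verified in Section 5.3, and

$$P(f)\le R+\|\Gamma^{-1}\|_{\rm op}\|f\|^2$$

is bounded. Theorem 3.2 gives the result. $\square$

## APPENDIX

Let $\{(\mathcal O_\alpha,\psi_\alpha)\}$ be any finite smooth atlas of $\mathbb M$. Let $\{\chi_\alpha\}$ be a smooth partition of unity with $0\le\chi_\alpha\le1$ and with $\operatorname{supp}\chi_\alpha$ a compact subset of $\mathcal O_\alpha$. Functions $(\chi_\alpha u)\circ\psi_\alpha^{-1}$ are extended by zero to $\mathbb R^d$. The following two facts are standard, and neither involves the design.

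(A1) There is $L\ge1$ such that the following holds for all sufficiently small $h$, uniformly in $\alpha$ and $x\in\operatorname{supp}\chi_\alpha$. The ball $B(x,h)$ lies in $\mathcal O_\alpha$. Its image under $\psi_\alpha$ lies within Euclidean distance $Lh$ of $\psi_\alpha(x)$, and contains a closed cube of side $h/L$ with sides parallel to the axes. Moreover, $\|\chi_\alpha u\|\le C\|(\chi_\alpha u)\circ\psi_\alpha^{-1}\|$.

These statements hold because the metric tensor and its inverse are bounded on compact subsets of a chart.

(A2) For each real $s\ge0$ there is a constant $C$ such that

$$\|(\chi_\alpha u)\circ\psi_\alpha^{-1}\|_{H^s}\le C\|u\|_{H_s},\qquad u\in C^\infty(\mathbb M).$$

This is one half of the equivalence between the spectral and the coordinate definitions of Sobolev spaces; see [9], Chapter 1, Section 7.3. It is the basic elliptic estimate when $s$ is an even integer, and it follows by interpolation otherwise.

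For $s>d/2$, (A2) and (2.1) give $\|u\|_\infty\le C\|u\|_{H_s}$ for smooth $u$. Finite sums of eigenfunctions are smooth and dense in $H_s(\mathbb M)$, so this bound extends to the whole space.
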